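\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\begin{frontmatter}

\title{Monotonic L\'evy-Process Crossovers:\\ A Necessary and Sufficient Criterion and an H-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crossovers between diffusive regimes are usually followed through the return probability or a few moments, which do not control the shape of the distribution. In this work we determine when the whole shape changes monotonically, meaning that all ratios of quantiles of the displacement move in the same direction. We consider isotropic flights in any dimension, with time-dependent jump rates in a class containing mixtures of Riesz derivatives and smoothly truncated L\'evy flights. We prove that a crossover is monotonic for every noise intensity if and only if one explicit function of the jump length is monotonic. For constant rates, this function is the local exponent of the jump distribution. An H-theorem follows. In the variable-order model of dos Santos, Nobre and Curado, every monotonic order gives a monotonic crossover. Their two-term model, with exponential coefficients and exponents $\mu_1$ and $\mu_2$, is monotonic exactly when $\mu_2\le2\mu_1$, and starts from the intended distribution only when $\mu_2<2\mu_1$. We also show that an exponential truncation gives a monotonic approach to the Gaussian, whereas an abrupt one does not.
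\end{abstract}

\end{frontmatter}

\section{Introduction}

Brownian motion and L\'evy flights in $d$ dimensions are both described by
\begin{equation}
\frac{\partial p(\bx,t)}{\partial t}=-(-\nabla^2)^{\mu/2}p(\bx,t),\qquad 0<\mu\le2 .
\label{pure}
\end{equation}
For a point source the solution is
\begin{equation}
p(\bx,t)=t^{-d/\mu}L_\mu(t^{-1/\mu}\bx),
\end{equation}
where $L_\mu$ has Fourier transform $\exp(-k^\mu)$, with $k=|\mathbf k|$~\cite{MK}. This is the Gaussian for $\mu=2$ and the Cauchy distribution for $\mu=1$. Its width grows, but its shape stays fixed.

In a crossover the shape itself changes. Three mechanisms are well known.
(i) Long jumps are suppressed, abruptly~\cite{MS} or exponentially~\cite{Koponen}.
(ii) Derivatives of different orders act together~\cite{CGS}.
(iii) The dynamics depends on time.
Dos Santos, Nobre and Curado~\cite{SNC} proposed two models of the third kind. In model 1 the order in Eq.~(\ref{pure}) is a function $\mu(t)$, which gives the process also known as multistable L\'evy motion~\cite{FL}. In model 2 two Riesz derivatives have time-dependent coefficients. These authors followed particular one-dimensional cases numerically. They noticed that the return probability $p(0,t)$ signals the end of a crossover long before the tails have adjusted, and they left open the monitoring of the whole distribution. Cumulants~\cite{Vinogradov} and Berry--Esseen estimates~\cite{Shlesinger} provide time scales for truncated flights, but they need finite moments, and they do not say whether each part of the distribution moves steadily towards its limit.

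Let $Q(u,t)$ be the radius of the ball, centered at the source, that contains probability $u$. The ratios
\begin{equation}
R(t)=\frac{Q(u_2,t)}{Q(u_1,t)},\qquad 0<u_1<u_2<1,
\label{ratio}
\end{equation}
need no moments, and together they determine an isotropic distribution up to its width. They are the basis of standard estimators of $\mu$~\cite{McCulloch}. When all ratios of one distribution are at least those of another, the two are said to be ordered in the \emph{star order}~\cite{SS}. This order has been applied to the pure laws $L_\mu$~\cite{SAZW}. For convolutions, the closest results known to us concern finite weighted sums of gamma variables. Star ordering holds for two summands~\cite{KX}, and Yu~\cite{Yu} proved single-crossing theorems for any number of summands with a common shape parameter at least one, with a counterexample for smaller shapes. Comparison theorems for L\'evy processes in terms of their jump rates~\cite{BR,Criens} treat monotone and convex orders, which do not separate shape from width. To our knowledge, no criterion is available for the monotonicity of the ratios~(\ref{ratio}) under any of the three mechanisms.

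In the present work we obtain such a criterion. In section~\ref{sec2} we state and prove it, and derive an H-theorem. The proof uses the factorization by which Simon~\cite{Simon} and Kwa\'snicki~\cite{Kwasnicki} counted the zeros of derivatives of one-dimensional densities; here it is applied to the probability current, in any dimension. In section~\ref{sec3} we treat the two models of Ref.~\cite{SNC}, and then flights with constant rates. Section~\ref{sec4} contains our conclusions. All results are analytical.

\section{Criterion for monotonic crossovers}
\label{sec2}

Write $x=|\bx|$, and let $\langle\cdot\rangle$ be the average over a uniformly distributed unit vector $\bo$ (for $d=1$, $\bo=\pm1$). We consider
\begin{equation}
\frac{\partial p}{\partial t}=D(t)\nabla^2p+\int_0^\infty dy\,w(y,t)\big[\langle p(\bx+y\bo,t)\rangle-p(\bx,t)\big],
\label{master}
\end{equation}
with $p(\bx,0)=\delta(\bx)$. Here $D\ge0$, and $w\ge0$ is the rate of jumps of length $y$. Both are measurable, and $a(t)=D(t)+\int dy\min(1,y^2)w(y,t)$ is integrable on bounded intervals. We define
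\begin{gather*}
\cD(t)=\int_0^tD(t')\,dt',\qquad W(y,t)=\int_0^tw(y,t')\,dt',\\
\bar w(y,t)=\int_y^\infty w(y',t)\,dy'.
\end{gather*}
The solution has Fourier transform $e^{-\psi(k,t)}$, where
\begin{equation}
\psi(k,t)=\cD(t)k^2+\int_0^\infty dy\,\langle1-\cos(ky\omega_1)\rangle W(y,t).
\label{psi}
\end{equation}
We assume that, for every $t>0$,
\begin{itemize}
\item[(A)] $yW(y,t)$ is completely monotonic in $y$, i.e., a superposition of exponentials $e^{-\kappa y}$ with nonnegative weights (possibly $W\equiv0$);
\item[(B)] $\psi(k,t)/\ln k\to\infty$ as $k\to\infty$.
\end{itemize}
For $d=1$, condition (A) defines the symmetric extended generalized gamma convolutions~\cite{Bondesson}. Condition (B) makes all spatial derivatives of $p$ bounded, locally uniformly in $t>0$. Since $\partial_t\psi\le2a(t)(1+k^2)$, Eq.~(\ref{master}) then holds pointwise after integration between positive times.

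We say that the tails \emph{thicken} on a time interval if all ratios~(\ref{ratio}) are nondecreasing there, and that they \emph{thin} if all are nonincreasing. In either case the crossover is called \emph{monotonic}. The criterion involves the function
\begin{equation}
\rho(y,t)=\frac{\bar w(y,t)}{yW(y,t)}\quad(y>0),\qquad \rho(0,t)=\frac{D(t)}{2\cD(t)} .
\label{rho}
\end{equation}
The point $y=0$ is omitted if $\cD(t)=0$, and the points $y>0$ are omitted if $W(\cdot,t)\equiv0$.

\begin{theorem}
Assume {\rm(A)} and {\rm(B)}, and let $I\subset(0,\infty)$ be an interval. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] for almost every $t\in I$, $\rho(y,t)$ is nondecreasing (nonincreasing) in $y$;
\item[\rm(ii)] for every intensity $\varepsilon>0$, the tails of the solution with coefficients $(\varepsilon D,\varepsilon w)$ thicken (thin) on $I$.
\end{itemize}
In this case every ratio changes strictly between two times of $I$, unless the distributions at these times differ only by a dilation.
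\end{theorem}

To prepare the proof, fix $t$ and use $\int_0^\infty dy\,(1-\cos qy)e^{-\kappa y}/y=\frac12\ln(1+q^2/\kappa^2)$ with $q=k\omega_1$. Condition (A) then gives
\begin{equation}
\psi-\cD k^2=\int_0^\infty\ln\Big(1+\frac{k^2}{r}\Big)dU(r)=\int_0^\infty\frac{k^2\,U(r)}{r(r+k^2)}\,dr,
\label{thorin}
\end{equation}
with $U$ nondecreasing and $U(0^+)=0$. Thus $\psi$ is a Bernstein function of $k^2$, and $p$ is a mixture of centered Gaussians. In other words, $p=f(x^2)$, where $f$ is the Laplace transform of a positive measure. Hence $p$ is positive, and it is decreasing and analytic for $x>0$. Moreover, the Cauchy--Schwarz inequality gives
\begin{equation}
ff''>(f')^2
\label{CS}
\end{equation}
unless $p$ is Gaussian, that is, unless $W\equiv0$. Primes on $p$ will denote radial derivatives.

\subsection{Motion of the Quantiles}

Let $F(x,t)$ be the probability of the ball of radius $x$, let $S_d$ be the area of the unit sphere ($S_1=2$), and put
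\begin{equation}
N(x,y)=\langle\omega_1\,p(x\mathbf e_1-y\bo)\rangle .
\label{N}
\end{equation}
Since $|x\mathbf e_1-y\bo|^2=x^2+y^2-2xy\omega_1$ and $p$ decreases, $N$ is symmetric and nonnegative. By the divergence theorem, the integral of $\langle p(\bx-y\bo)\rangle$ over the ball has $y$-derivative $-S_dx^{d-1}N(x,y)$. Integrating Eq.~(\ref{master}) over the ball, we therefore find $\partial_tF=-S_dx^{d-1}J$, with the radial current
\begin{equation}
J(x)=-Dp'(x)+\int_0^\infty dy\,\bar w(y)N(x,y).
\label{J}
\end{equation}

Because $\langle\omega_1\rangle=0$, both $N$ and $\partial_xN$ are $O(y)$, uniformly in $x$. Also,
\[
\int_1^\infty dy\,\big(N+|\partial_xN|\big)\le\frac{1+\|\nabla p\|_1}{S_d},
\]
which is finite for a bounded, radially decreasing density. Hence Eq.~(\ref{J}) may be differentiated under the integral for almost every $x$. Both $J$ and its Lipschitz constant in $x$ are bounded by a multiple of $a(t)$, locally uniformly in $t>0$.

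Writing $Q_t=Q(u,t)$, the relation $F(Q_t,t)=u$ gives
\[
F(Q_t,t)-F(Q_s,t)=S_dQ_s^{d-1}\int_s^tJ(Q_s,t')\,dt'.
\]
As $\partial_xF=S_dx^{d-1}p$ is positive and continuous, $Q_t$ is locally absolutely continuous. Let $t\to s$, where $s$ is a Lebesgue point of $a$ and of $J(x,\cdot)$ for all rational $x$, and hence for all $x$ by the Lipschitz bound. We obtain, at almost every time,
\begin{equation}
\partial_t\ln Q(u,t)=v\big(Q(u,t),t\big),\qquad v(x,t)=\frac{J(x,t)}{x\,p(x,t)} .
\label{v}
\end{equation}
So the tails thicken if $v$ is nondecreasing in $x$, and thin if it is nonincreasing.

The denominator of $v$ is also a current. Put $w^\sharp=-\partial_y(yW)\ge0$, so that $yW=\int_y^\infty w^\sharp$. Exchanging the order of integration in Eq.~(\ref{psi}), and then differentiating in $k$, gives
\[
k\,\partial_k\psi=2\cD k^2+\int_0^\infty dy\,\langle1-\cos(ky\omega_1)\rangle w^\sharp(y).
\]
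The dilated density $\lambda^{-d}p(\bx/\lambda)$ has transform $e^{-\psi(\lambda k)}$. Its $\lambda$-derivative at $\lambda=1$ is therefore the right-hand side of Eq.~(\ref{master}) with coefficients $(2\cD,w^\sharp)$. Applying Eq.~(\ref{J}) to $F(x/\lambda)$, we get a radial form of a classical identity for infinitely divisible densities,
\begin{equation}
x\,p(x)=-2\cD p'(x)+\int_0^\infty dy\,yW(y)N(x,y).
\label{xp}
\end{equation}

Equations~(\ref{J}) and~(\ref{xp}) show that $v(x)$ is an average of $\rho(y)$, with weights that depend on $x$. We prove next that these weights shift towards longer jumps as $x$ grows.

\subsection{A Single Change of Sign}

Fix $t$ and $x>0$, and define
\begin{equation}
c=\frac1x+\frac{p'(x)}{p(x)},\qquad G(y)=(\partial_x-c)N(x,y),\qquad G_0=cp'(x)-p''(x).
\label{G}
\end{equation}

\begin{lemma}
Suppose that $W\not\equiv0$. Then $G_0<0$, and $G(y)<0$ for small $y>0$. Moreover, there is $y_*\in(0,\infty]$ such that $G\le0$ on $(0,y_*)$ and $G\ge0$ on $(y_*,\infty)$.
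\end{lemma}

\begin{proof}
Expanding Eq.~(\ref{N}) in $y$ gives $G(y)=G_0\,y/d+O(y^2)$. From $p=f(x^2)$ and Eq.~(\ref{CS}),
\[
G_0=-4x^2\big[f''-(f')^2/f\big]<0 .
\]
It remains to show that $G$ has the following property:
\begin{quote}
(P) there are no points $0<z_1<z_2<z_3$ at which the signs are $-,+,-$.
\end{quote}

Keep the numbers $x$ and $c$ fixed, and note that $cx\le1$. For a radial density $g$, let $N_g$ and $G_g=(\partial_x-c)N_g$ be defined with $g$ in place of $p$ in Eq.~(\ref{N}). Let $\sigma_x$ be the signed measure $\varphi\mapsto\langle\omega_1\varphi(x\bo)\rangle$, and let $\Lambda=(\partial_x-c)\sigma_x$, a distribution of compact support. With $\hat y_1=\mathbf y\cdot\mathbf e_1/y$, we have
\begin{equation}
(g*\sigma_x)(\mathbf y)=N_g(x,y)\,\hat y_1,\qquad (g*\Lambda)(\mathbf y)=G_g(y)\,\hat y_1 .
\label{conv}
\end{equation}
We build $p$ in three steps from the densities $E_\kappa$ with Fourier transform $(1+k^2/\kappa^2)^{-1}$.

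\emph{Step 1: finite mixtures.} As $E_\kappa$ is the Green function of $1-\nabla^2/\kappa^2$, its kernel $N_{E_\kappa}$ is the radial Green function for angular dependence $\hat y_1$. It is a positive multiple of $\phi_+(\kappa\min(x,y))\,\phi_-(\kappa\max(x,y))$, where
\[
\phi_+(r)=r^{1-d/2}I_{d/2}(r),\qquad \phi_-(r)=r^{1-d/2}K_{d/2}(r).
\]
For $d=1$ these are multiples of $\sinh r$ and $e^{-r}$. Put $\beta_\pm=r\phi_\pm'/\phi_\pm$. Since $\phi_+$ is a series in $r,r^3,r^5,\dots$ with positive coefficients, $\beta_+$ is increasing and larger than one. The function $\beta_-$ is nonincreasing. Indeed, in
\[
K_\nu(e^z)=\frac12\int_{-\infty}^{\infty}d\xi\,\exp\Big[\nu\xi-\tfrac12e^{z+\xi}-\tfrac12e^{z-\xi}\Big]
\]
the integrand is log-concave in $(z,\xi)$, so the integral is log-concave in $z$ by Pr\'ekopa's theorem~\cite{Prekopa}.

If $g$ is a finite mixture of densities $E_{\kappa_j}$, there are constants $C_j>0$ such that
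\[
G_g(y)=\begin{cases}
\sum_jC_j\,[\beta_-(\kappa_jx)-cx]\,\phi_-(\kappa_jx)\,\phi_+(\kappa_jy),&y<x,\\[3pt]
\sum_jC_j\,[\beta_+(\kappa_jx)-cx]\,\phi_+(\kappa_jx)\,\phi_-(\kappa_jy),&y>x.
\end{cases}
\]
The second line is positive, because $cx\le1$. In the first line, choose $\kappa_0>0$ so that the brackets are nonnegative for $\kappa_j<\kappa_0$ and nonpositive for $\kappa_j>\kappa_0$. The quotient $\phi_+(\kappa_jy)/\phi_+(\kappa_0y)$ decreases with $y$ in the former case and increases in the latter, because $\beta_+$ increases. Hence $G_g(y)/\phi_+(\kappa_0y)$ is nonincreasing on $(0,x)$. This proves (P) for $G_g$, the jump point $y=x$ being disregarded.

\emph{Step 2: convolution with $E_\kappa$.} This is a variation-diminishing argument~\cite{Karlin}. Suppose that $G_g$ is bounded and piecewise continuous, vanishes at infinity, and satisfies (P). By Eq.~(\ref{conv}), $\widetilde G=G_{g*E_\kappa}$ is bounded, tends to zero at $0$ and at $\infty$, and is a $C^1$ solution of
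\[
y^{1-d}\big(y^{d-1}\widetilde G'\big)'=\Big(\kappa^2+\frac{d-1}{y^2}\Big)\widetilde G-\kappa^2G_g .
\]
Take a maximal interval on which $\widetilde G>0$. If $G_g\le0$ there, then $y^{d-1}\widetilde G'$ is strictly increasing. This is impossible, since $\widetilde G$ vanishes at both ends. So $G_g$ is positive somewhere in the interval. The same holds with the signs reversed. A pattern $-,+,-$ for $\widetilde G$ would thus produce one for $G_g$, and $\widetilde G$ satisfies (P).

\emph{Step 3: approximation.} As in Refs.~\cite{Simon,Kwasnicki}, split $U$ in Eq.~(\ref{thorin}) into its integer and fractional parts. The integer part contributes to $e^{-\psi}$ the factor $\prod_j(1+k^2/r_j)^{-1}$, where $r_j=\inf\{r:U(r)\ge j\}$. For the fractional part we use Steutel's theorem~\cite[Theorem~51.12]{Sato}: if $0\le\xi(r)\le1$ and $\int_0^1\xi(r)\,dr/r<\infty$, then
\[
\exp\Big[-\int_0^\infty\frac{k^2\,\xi(r)}{r(r+k^2)}\,dr\Big]=\int_{(0,\infty]}\frac{M(dr)}{1+k^2/r}
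\]
for a probability measure $M$. Finally, $e^{-\cD k^2}=\lim_n(1+\cD k^2/n)^{-n}$.

Approximating $M$ by finitely supported measures on $(0,\infty)$ and truncating the product, we see that $p$ is a weak limit of densities $g_n$, each a finite mixture as in Step~1 convolved with finitely many $E_\kappa$. Every $G_{g_n}$ satisfies (P), and $g_n*\Lambda\to p*\Lambda$ as distributions. Suppose that the continuous function $G$ had signs $-,+,-$ at $z_1,z_2,z_3$. Testing against $\varphi_i(y)\hat y_1$, with smooth $\varphi_i\ge0$ supported close to $z_i$, we would find the same pattern in $G_{g_n}$ for large $n$. Hence $G$ satisfies (P).
\end{proof}

\subsection{Proof of the Criterion}

We treat thickening. For thinning, the inequalities involving $\rho$ and $v$ are reversed.

Assume (i). Since $\rho$, (A) and (B) do not depend on $\varepsilon$, we may take $\varepsilon=1$. Outside a null set of times, $\cD=0$ implies $D=0$, and $W\equiv0$ implies $\bar w\equiv0$. If $W\equiv0$, then $v=D/(2\cD)$ is constant in $x$. Otherwise, applying $\partial_x-c$ to Eqs.~(\ref{J}) and~(\ref{xp}), and noting that $c=(xp)'/(xp)$, we get
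\[
xp\,\partial_xv=DG_0+\int_0^\infty dy\,\bar w\,G,\qquad 0=2\cD G_0+\int_0^\infty dy\,yW\,G .
\]
The second identity forces $y_*<\infty$ in the lemma. Multiplying it by $\rho(y_*)$ and subtracting it from the first gives
\begin{equation}
xp\,\partial_xv=2\cD\,[\rho(0)-\rho(y_*)]\,G_0+\int_0^\infty dy\,yW\,[\rho(y)-\rho(y_*)]\,G(y),
\label{key}
\end{equation}
where the first term is absent if $\cD=0$. By the lemma, this term and the integrand are nonnegative. Thus $v$ is nondecreasing in $x$, and Eq.~(\ref{v}) gives (ii).

Conversely, assume (ii), and label the solutions by $\varepsilon$. Let $T(y,t)=\int_y^\infty W(y',t)\,dy'$. When $W\not\equiv0$, condition (A) shows that $T$ decreases continuously and strictly from $\infty$ to $0$. So $T(Y,t)=n$ defines a length $Y(n,t)$ for each $n>0$. The small-intensity limit of an infinitely divisible law is $[1-F_\varepsilon(y,t)]/\varepsilon\to T(y,t)$~\cite[Corollary~8.9]{Sato}. Also, $\varepsilon\psi(k/\sqrt\varepsilon,t)\to\cD(t)k^2$ by dominated convergence. Therefore, as $\varepsilon\to0$,
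\[
Q_\varepsilon(1-\varepsilon n,t)\to Y(n,t),\qquad \varepsilon^{-1/2}Q_\varepsilon(1/2,t)\to q_d\sqrt{\cD(t)},
\]
where $q_d$ is the median radius of $L_2$. By (ii), the functions $Y(n_2,t)/Y(n_1,t)$, with $n_2<n_1$, and $Y(n,t)/\sqrt{\cD(t)}$ are nondecreasing on $I$ wherever they are defined.

Now take a time that is a Lebesgue point of $D$ and of $\bar w(y,\cdot)$ for all rational $y$. Since $\bar w$ is continuous and monotonic in $y$, we have $\partial_tT=\bar w$ at that time for all $y$. Since $W$ is jointly continuous, the computation leading to Eq.~(\ref{v}) gives
\[
\partial_t\ln Y(n,t)=\rho\big(Y(n,t),t\big),\qquad \partial_t\ln\sqrt{\cD(t)}=\rho(0,t).
\]
As $Y(\cdot,t)$ takes every positive value, (i) follows.

Finally, for $t_1<t_2$ the quotient $Q(u,t_2)/Q(u,t_1)$ is monotonic and analytic in $u\in(0,1)$. It is therefore either strictly monotonic or constant, and the latter case is a dilation. This completes the proof. \qed

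\subsection{An H-Theorem}

If the tails thicken, then $\partial_u\ln Q=1/[S_dQ^dp(Q,t)]$ is nondecreasing in time for each $u$. Consequently, for every nondecreasing function $\Phi$,
\begin{equation}
H_\Phi(t)=\int d\bx\;p\,\Phi(x^dp)=\int_0^1du\;\Phi\Big(\frac1{S_d\,\partial_u\ln Q}\Big)
\label{H}
\end{equation}
is nonincreasing. The integral is defined in $[-\infty,\infty)$, because $x^dp\le d/S_d$. If the tails thin, $H_\Phi$ is nondecreasing. These functionals are invariant under dilations, so they are constant for a pure L\'evy flight and respond only to the crossover. For $\Phi=\ln$, the quantity $-H_\Phi$ is the Boltzmann--Gibbs entropy minus $d$ times the mean of $\ln x$.

The return probability enters as a unit of length. Letting $u_1\to0$ in Eq.~(\ref{ratio}) shows that $Q(u,t)\,p(0,t)^{1/d}$ is monotonic in time. Hence, for every $z>0$, the probability
\begin{equation}
\mathrm{Prob}\big\{x>z\,p(0,t)^{-1/d}\big\}
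\label{pointwise}
\end{equation}
is nondecreasing in time when the tails thicken, and nonincreasing when they thin. In this unit, cumulative distributions at different times never cross.

\section{Application to crossover models}
\label{sec3}

For $\mu<2$, Eq.~(\ref{pure}) corresponds to $D=0$ and $w=b_\mu y^{-1-\mu}$, where $1/b_\mu=\int_0^\infty dy\,\langle1-\cos(y\omega_1)\rangle y^{-1-\mu}$. For $\mu=2$ we have $D=1$, and we set $b_2=0$. We write $R_\mu$ for the ratio~(\ref{ratio}) of $L_\mu$, which is continuous in $\mu$.

\subsection{Model 1: Variable Order}

Let the order in Eq.~(\ref{pure}) be any monotonic function $\mu(t)$, with limits $\mu_1=\mu(0^+)$ and $\mu_2=\mu(\infty)$ in $(0,2]$. This covers both the abrupt and the smooth protocol of Ref.~\cite{SNC}. Here
\[
\psi(k,t)=\int_0^tk^{\mu(s)}ds,\qquad yW(y,t)=\int_0^tb_{\mu(s)}y^{-\mu(s)}ds,
\]
so (A) and (B) hold. When $\mu(t)<2$ and $W\not\equiv0$,
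\begin{equation}
\frac1{\rho(y,t)}=\frac{\mu(t)}{b_{\mu(t)}}\int_0^tb_{\mu(s)}\,y^{\mu(t)-\mu(s)}ds\qquad(y>0).
\end{equation}

If $\mu$ is nonincreasing, all powers of $y$ in this integral are nonpositive, and $\rho(0,t)=0$ whenever it is defined. So $\rho$ is nondecreasing in $y$. While $\mu(t)=2$, the solution is simply Gaussian. If $\mu$ is nondecreasing, all powers are nonnegative and $\cD=0$ as long as $\mu(t)<2$. Once $\mu(t)=2$, we have $\rho(y,t)=0<\rho(0,t)$ for $y>0$. So $\rho$ is nonincreasing in $y$. By the theorem, \emph{the tails thicken at all times if $\mu(t)$ is nonincreasing, and thin at all times if it is nondecreasing}.

The change between $t_1$ and $t_2>t_1$ is strict unless $\mu$ is constant on $(0,t_2)$. To see this, write $\psi=\int k^\mu\nu_t(d\mu)$, where $\nu_t$ measures the time spent at each order. A dilation would require $\nu_{t_2}-\nu_{t_1}=(\lambda^\mu-1)\nu_{t_1}$ with $\lambda>1$. The measures $\nu_{t_1}$ and $\nu_{t_2}-\nu_{t_1}$ would then have the same support. They lie on opposite sides of $\mu(t_1)$, so this support is a single point.

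To find the limiting shapes, define $\ell(t)$ by $\int_0^t\ell^{-\mu(s)}ds=1$. Then $\psi(k/\ell,t)$ is a weighted average of $k^{\mu(s)}$ over $s<t$, and it tends to $k^{\mu_1}$ as $t\to0$. As $t\to\infty$ we have $\ell\to\infty$, so the weight of any bounded time interval vanishes and the average tends to $k^{\mu_2}$. Hence $R(t)$ goes from $R_{\mu_1}$ to $R_{\mu_2}$.

A step protocol now shows that $R_\mu$ is strictly decreasing in $\mu$, which is the ordering of pure laws mentioned in the introduction. For each pair $(u_1,u_2)$, the equation
\begin{equation}
R_{\mu_{\rm eff}(t)}=R(t)
\label{mueff}
\end{equation}
therefore defines a unique effective exponent, which moves monotonically from $\mu_1$ to $\mu_2$. It never runs ahead of the imposed order: freezing the protocol at time $t$ shows that $\mu_{\rm eff}(t)$ lies between $\mu_1$ and $\mu(t)$.

\subsection{Model 2: Two Riesz Terms with Variable Coefficients}

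For $\mu_1\ne\mu_2$ in $(0,2]$ and positive coefficients, consider
\begin{equation}
\frac{\partial p}{\partial t}=-\mathcal K_1(t)(-\nabla^2)^{\mu_1/2}p-\mathcal K_2(t)(-\nabla^2)^{\mu_2/2}p .
\end{equation}
Then $\psi=A_1k^{\mu_1}+A_2k^{\mu_2}$, with $A_i(t)=\int_0^t\mathcal K_i(t')\,dt'$. A dilation turns this into
\begin{equation}
k^{\mu_1}+\theta^{\mu_2}k^{\mu_2},\qquad \theta(t)=A_2^{1/\mu_2}\big/A_1^{1/\mu_1}.
\end{equation}
This is model 1 at time $1+\theta^{\mu_2}$, for an order that jumps from $\mu_1$ to $\mu_2$ at time one. So $\mu_{\rm eff}$ is a strictly monotonic function of $\theta$, going from $\mu_1$ at $\theta=0$ to $\mu_2$ at $\theta=\infty$. Therefore \emph{the crossover is monotonic if and only if $\theta(t)$ is monotonic, and it connects $L_{\mu_1}$ to $L_{\mu_2}$ if and only if $\theta(0^+)=0$ and $\theta(\infty)=\infty$}.

Reference~\cite{SNC} uses $\mathcal K_1=e^{-t/\tau}$ and $\mathcal K_2=1-e^{-t/\tau}$. With $s=t/\tau$, the derivative of $\theta$ has the sign of $h(s)-\mu_2/\mu_1$, where
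\[
h(s)=\frac{\mathcal K_2A_1}{\mathcal K_1A_2}=1+\frac{e^s-1-s}{e^{-s}-1+s}
=1+\frac{\int_0^1(1-r)e^{rs}dr}{\int_0^1(1-r)e^{-rs}dr}.
\]
This function increases strictly from $2$ to $\infty$. Moreover, $\theta(\infty)=\infty$, and $\theta\sim(2\tau)^{-1/\mu_2}\,t^{2/\mu_2-1/\mu_1}$ as $t\to0$. There are three cases.
\begin{itemize}
\item[(i)] For $\mu_2<2\mu_1$, the crossover goes monotonically from $L_{\mu_1}$ to $L_{\mu_2}$.
\item[(ii)] For $\mu_2=2\mu_1$, it is monotonic, but it starts from the mixed shape with $\theta=(2\tau)^{-1/\mu_2}$.
\item[(iii)] For $\mu_2>2\mu_1$, it is reentrant. The shape starts at $L_{\mu_2}$, the tails thicken until $h(s)=\mu_2/\mu_1$, and they then thin back to $L_{\mu_2}$.
\end{itemize}
Thus the condition $\mathcal K_2/\mathcal K_1\to0$ as $t\to0$, adopted in Ref.~\cite{SNC}, does not guarantee an initial shape $L_{\mu_1}$. The Cauchy-to-Gaussian example of that work belongs to case (ii). It starts from the Voigt profile with transform $\exp[-k-k^2/(2\tau)]$, which is close to the Cauchy distribution when $\tau$ is large.

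We can also compare the speeds of the two models. Let $\mu_1<\mu_2$, keep these coefficients in model 2, and take $\mu(t)=\mu_2-(\mu_2-\mu_1)e^{-t/\tau}$ in model 1. We show that, as $t\to\infty$,
\begin{equation}
\ln\frac{R(t)}{R_{\mu_2}}\sim C\,\zeta(t),\qquad
\zeta(t)=\frac{\tau}{t^{\mu_1/\mu_2}}\times
\begin{cases}
\dfrac{\mu_2}{(\mu_2-\mu_1)\ln t}&\text{(model 1)},\\[8pt]
1&\text{(model 2)},
\end{cases}
\label{rates}
\end{equation}
with the same constant $C>0$ in both models.

Take now $\ell=t^{1/\mu_2}$. In models 1 and 2, respectively, the difference $\psi(k/\ell,t)-k^{\mu_2}$ equals
\[
\tau\int_{\mu_1}^{\mu(t)}\frac{(k/\ell)^\mu-(k/\ell)^{\mu_2}}{\mu_2-\mu}\,d\mu
\qquad\text{and}\qquad
A_1\big[(k/\ell)^{\mu_1}-(k/\ell)^{\mu_2}\big].
\]
After division by $\zeta$, both expressions tend to $k^{\mu_1}$ and are bounded by a multiple of $1+k^3$. For the second this is immediate. For the first, split the integral at $\bar\mu=(\mu_1+\mu_2)/2$. The upper part is $O[(1+k^3)\ell^{-\bar\mu}\ln\ell]$ by the mean value theorem, and in the lower part one substitutes $\mu=\mu_1+z/\ln\ell$.

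In both models $\psi(k/\ell,t)\ge k^{\mu_1}$ for $k,t\ge1$. Dominated convergence in the Fourier integral then gives, locally uniformly in $x$,
\[
F(\ell x,t)=F_{\mu_2}(x)-\zeta\,S_dx^dL_{\mu_2}(x)\,v_*(x)+o(\zeta).
\]
Here $F_{\mu_2}$ is the radial distribution function of $L_{\mu_2}$, and $v_*=J/(xp)$ is computed from Eq.~(\ref{J}) with $p=L_{\mu_2}$, $D=0$ and $w=b_{\mu_1}y^{-1-\mu_1}$. Equation~(\ref{rates}) follows with $C=v_*(x_2)-v_*(x_1)$, where $F_{\mu_2}(x_i)=u_i$.

It remains to check that $v_*$ is strictly increasing. For $\mu_2<2$ this follows from Eq.~(\ref{key}), whose derivation uses no relation between $w$ and $W$, because now $\rho\propto y^{\mu_2-\mu_1}$. For $\mu_2=2$ it follows from $N/(xp)=e^{-y^2/4}\langle\omega_1\sinh(xy\omega_1/2)\rangle/x$, which increases strictly with $x$.

The slower disappearance of the tails in model 2 was seen numerically in Ref.~\cite{SNC}. Equation~(\ref{rates}) shows that the residual of model 2 is asymptotically larger by the factor $(1-\mu_1/\mu_2)\ln t$, for every pair of quantiles and in every dimension.

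\subsection{Model 3: Time-Independent Jump Rates}

When $D$ and $w$ do not depend on time, we have $\rho=1/[t\,m(y)]$, where
\begin{equation}
m(y)=-\frac{d\ln\bar w(y)}{d\ln y}\quad(y>0),\qquad m(0)=2\quad\text{if }D>0,
\end{equation}
is the local exponent of the jump distribution. The intensity $\varepsilon$ now only rescales time. Under (A) and (B), the theorem therefore reads: \emph{the tails thin for all $t>0$ if and only if $m$ is nondecreasing, and they thicken for all $t>0$ if and only if $m$ is nonincreasing}.

The change is strict except for the pure processes~(\ref{pure}). Indeed, if $w\not\equiv0$, a dilation between $t_1$ and $t_2>t_1$ gives $t_2\bar w(y)=t_1\bar w(y/\lambda)$ with $\lambda>1$. A monotonic $m$ is then a constant $\mu<2$ for $y>0$, and $t_2/t_1=\lambda^\mu$. A term $D>0$ would require $t_2/t_1=\lambda^2$ instead.

For a smoothly truncated flight, take $D=0$ and $w=y^{-1-\mu}\chi(y)$ with $0<\mu<2$. Let $\chi=e^{-y/y_0}$~\cite{Koponen}, or $\chi=(1+y/y_0)^{-\gamma}$ with $\gamma>0$. Conditions (A) and (B) hold, and
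\[
\frac1{m(y)}=\int_1^\infty dr\,r^{-1-\mu}\,\frac{\chi(ry)}{\chi(y)}
\]
decreases with $y$. So every ratio~(\ref{ratio}) decreases strictly at all times. For the exponential truncation, the central limit is thus approached monotonically at every point, in the sense of Eq.~(\ref{pointwise}).

For distributed-order diffusion~\cite{CGS}, $w$ is a positive superposition of powers $y^{-1-\mu}$. Then $m(y)<2$ is an average of $\mu$ with weights containing the factor $y^{-\mu}$, and $dm/d\ln y$ is minus the corresponding variance. Hence the tails thicken at all times, with or without a Brownian term.

Condition (A) cannot simply be dropped. Take $d=1$, $D=0$, and the continuous-time version of the abrupt truncation of Ref.~\cite{MS}, namely $w=y^{-1-\mu}$ for $y<1$ and $w=0$ otherwise. The exponent $m=\mu/(1-y^\mu)$ increases on $(0,1)$, yet the crossover is not monotonic. To prove this, note that as $t\to0$,
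\[
1-F(x,t)\sim\begin{cases}t\,(x^{-\mu}-1)/\mu,&0<x<1,\\ t^2\,\bar w_2(x),&1<x<2,\end{cases}
\]
where $\bar w_2(x)=\frac14\iint_{y+y'>x}w(y)w(y')\,dy\,dy'$. The first line is the small-intensity limit used above. For the second, fix $\eta<(x-1)/4$. The jumps shorter than $\eta$ give a displacement above $3\eta$ with probability $O(t^3)$, by the exponential Chebyshev inequality with parameter $\eta^{-1}\ln(1/t)$. Three or more longer jumps also have probability $O(t^3)$. What remains is two long jumps in the same direction, and letting $\eta\to0$ gives the result.

Now consider $Q(u,2t)/Q(u,t)$ as $t\to0$. At $u=1-nt$ it tends to $[(1+\mu n)/(1+\mu n/2)]^{1/\mu}$, which decreases to one as $n\to0$. At the higher level $u=1-t^2\bar w_2(3/2)$ it tends to a number larger than one, because $\bar w_2$ decreases continuously and strictly to zero on $(1,2)$. For small $t$, this quotient therefore falls and then rises with $u$. Between $t$ and $2t$, some ratios~(\ref{ratio}) decrease while others increase.

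\section{Conclusions}
\label{sec4}

We have shown that the direction of a L\'evy crossover can be read from the jump rates. Under conditions (A) and (B), all quantile ratios move in one direction, for every noise intensity, exactly when the function $\rho$ of Eq.~(\ref{rho}) is monotonic in the jump length, in the corresponding direction. The result holds in every dimension and throughout the crossover region, and it requires no moments. It yields the H-theorem~(\ref{H}) and the pointwise monotonicity of the probabilities~(\ref{pointwise}).

For the models of Ref.~\cite{SNC}, this supplies the monitoring of the whole distribution that was left open there, and it separates the two mechanisms. A monotonic variable order always gives a complete and monotonic crossover, whereas monotonic coefficients may give an incomplete or a reentrant one. For constant rates, exponential and abrupt truncations behave differently, although the excess kurtosis decays as $1/t$ in both cases.

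Since quantiles are directly measurable, the effective exponents~(\ref{mueff}) offer a test of these models: a reversal of any one of them excludes model 1 with a monotonic order. Our proof is restricted to isotropic, spatially homogeneous dynamics started from a point. Asymmetric jumps and position-dependent orders are not covered.

\end{document}
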